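\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\glp}{\ensuremath{\mathsf{GLP}}}
\newcommand{\ea}{\ensuremath{\mathrm{EA}}}
\newcommand{\pa}{\ensuremath{\mathrm{PA}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ln}{\mathcal L}

\begin{document}

\title{Turing progressions and the well-order\\ of reflection schemata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Every formula of Japaridze's provability logic \glp\ can be read as an axiom schema of arithmetic. We show that any consistent theory obtained by adding such schemata to $\ea^+$ has the same $\Pi_1$ theorems as some stage $\alpha\leq\varepsilon_0$ of Turing's consistency progression. Thus the well-ordering of consistency strength that is known for closed formulas holds for all schemata, sound or not. For a single schema, consistency is decidable and the ordinal $\alpha$ is computable.

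The well-ordering is sharp in two respects. Modal inference rules yield infinitely many sound theories whose $\Pi_1$ theorems are pairwise incomparable, and schemata yield infinitely many sound theories whose classes of provably total functions are pairwise incomparable.
\end{abstract}

\section{Introduction}

In \cite{FJ}, Fern\'andez-Duque and Joosten study the \emph{worms} $\dia{a_1}\ldots\dia{a_l}\top$ of the logic \glp. They describe the theories axiomatized by worms in terms of Turing progressions. A worm contains no variables, whereas many reflection principles do. Local reflection, for example, is the set of all instances of $[0]p\to p$. The present paper extends the analysis by Turing progressions to all principles of this kind.

For a set $\Phi$ of formulas of \glp, let $T(\Phi)$ be the theory $T$ together with all arithmetical instances of members of $\Phi$. We call such theories \emph{schematic}. The set $\Phi$ is arbitrary, so $T(\Phi)$ need not be sound or even recursively enumerable.

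Let $T$ be $\ea^+$, that is, elementary arithmetic with the totality of superexponentiation. Our main result is that \emph{every consistent schematic theory has exactly the $\Pi_1$ theorems of a stage $T_\alpha$ of Turing's progression} (Theorem \ref{thm:turing}). The ordinal $\alpha$ is read off from finite trees, and for finite $\Phi$ an algorithm computes it (Theorem \ref{thm:compute}). Over any other sound base theory, such as \pa, the same ordinal determines consistency strength up to ties (Corollary \ref{cor:anybase}).

We also show that linearity fails as soon as we pass from schemata to rules, or from $\Pi_1$ to $\Pi_2$ theorems (Theorem \ref{thm:antichain}). The theories that witness this are defined by short modal formulas, without self-reference.

\subsection{Background}

Theories that occur in practice appear to be well-ordered by consistency strength, and the progressions introduced by Turing \cite{Turing} are the natural candidate for a scale. To turn this observation into a theorem one has to delimit a class of theories. One approach, modelled on Martin's conjecture, considers recursive monotone operators on sentences \cite{MW}. Walsh showed that these need not eventually agree with an iterate of consistency \cite{Walsh}. Hamkins has argued that non-linearity is itself a natural phenomenon \cite{Hamkins}.

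A second approach fixes a modal language. For \emph{closed} expressions it has been very successful. Building on work of Schmerl \cite{Schmerl}, Beklemishev showed that worms denote the stages of Turing progressions below $\varepsilon_0$, and based an ordinal analysis of \pa\ on this \cite{Bek04,Bek05}. Consequences of higher complexity are treated in \cite{FJ,Joosten,Bek18,HJ}. Reflection calculi for stronger theories are developed in \cite{BP} and, with the linearity question in view, in \cite{PL}.

Schemata with variables have been analyzed one family at a time. The model result is Goryachev's theorem that local reflection has the strength of $\omega$ times iterated consistency \cite{Goryachev}; see \cite{Bek03} for relativized and iterated forms. For a single modality all schematic theories are known, through the classification of provability logics begun by Artemov and completed by Beklemishev \cite{Artemov,Bek90}. Our term \emph{trace} is borrowed from there. We know of no such classification for two or more modalities, and our proof does not pass through one.

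\subsection{The logic \texorpdfstring{\glp}{GLP} and its arithmetical interpretation}

The logic \glp\ \cite{Japaridze} has a modality $[k]$ for each $k<\omega$, and $\dia k$ abbreviates $\neg[k]\neg$. Each $[k]$ obeys the axioms and rules of the G\"odel--L\"ob logic. For $k<j$ there are the further axioms
\[
[k]\phi\to[j]\phi\qquad\text{and}\qquad \dia k\phi\to[j]\dia k\phi .
\]

A \emph{base theory} is a sound, elementarily presented extension $T$ of elementary arithmetic \ea\ in the same language. We read $[0]$ as provability in $T$. For $k\geq1$ we read $[k]$ as provability in $T$ from a true $\Pi_k$ sentence. A \emph{realization} $*$ assigns arithmetical sentences to the variables, and it extends to all formulas under this reading. The following facts are standard; see \cite{Bek05}.

\begin{lemma}\label{lem:basic}
Let $T$ be a base theory.
\begin{enumerate}
\item If $\glp\vdash\phi$, then $\ea\vdash\phi^*$ for every realization $*$.
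\item The sentence $[k]\theta$ is $\Sigma_{k+1}$, and $\ea\vdash\sigma\to[k]\sigma$ for every $\Sigma_{k+1}$ sentence $\sigma$.
\item For $k\geq1$, \ea\ proves that $\dia k\theta$ holds iff every $\Sigma_k$ sentence provable in $T+\theta$ is true.
\item For $k\geq2$ we have $\ea+\dia k\top\vdash\mathrm I\Sigma_{k-1}$.
\end{enumerate}
\end{lemma}

Since $T$ is sound, $\theta$ is true whenever $[k]\theta$ is true. In particular all worms are true.

\subsection{Worms and schemata}

We write $\Ln_n$ for the set of formulas all of whose modalities are at least $n$, and $S_n$ for the set of worms in $\Ln_n$. The worm $\dia{a_1}\ldots\dia{a_l}\top$ is identified with the word $a_1\ldots a_l$.

\begin{defi}[Schematic theories]
For a set $\Phi$ of formulas we put
\[
T(\Phi):=T+\{\phi^*\mid \phi\in\Phi\text{ and $*$ is a realization}\}.
\]
We write $T(\phi)$ for $T(\{\phi\})$.
\end{defi}

A finite set of schemata can be replaced by its conjunction. Schematic theories include the extensions of $T$ by worms, by uniform reflection, by negations of reflection principles, and by local reflection for any $[k]$.

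\subsection{Plan of the paper}

Section \ref{sec:turing} recalls what we need about worms and Turing progressions. In Section \ref{sec:trees} we attach to each formula a set of worms, its trace, which is defined in terms of finite trees.

Section \ref{sec:comparison} provides a substitute for witness comparison that works in \ea. Section \ref{sec:solovay} uses it to embed trees into arithmetic. In Section \ref{sec:ordinal} we prove that the trace determines the strength of a schema, and in Section \ref{sec:compute} we compute it. Finally, Section \ref{sec:antichains} constructs the antichains.

\subsection{Notation}

Worms are denoted by $A,B,C$, modal formulas by $\phi,\psi,\chi,\gamma$, and arithmetical sentences by $\theta,\sigma,\pi,\rho,\lambda,\tau$. A \emph{variant} of a formula is obtained by renaming its variables. We write $U\equiv_nV$ if $U$ and $V$ prove the same $\Pi_{n+1}$ sentences. The set of true $\Pi_n$ sentences is $\Th_n$, and $\Pi_0$ is the class of elementary formulas. For a relation $R$ we put $R(x):=\{y\mid xRy\}$.

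\section{Turing progressions and worms}\label{sec:turing}

In this section we state the known results on worms that we shall use. Proofs are in \cite{Bek04,Bek05}; see also \cite{FJ}.

For $A,B\in S_n$, put $A<_nB$ iff $\glp\vdash B\to\dia nA$. Modulo provable equivalence this is a well-order of type $\varepsilon_0$. We write $o_n(A)$ for the position of $A$ in it.

\begin{prop}\label{prop:fund}
We have $o_n(\top)=0$ and $o_n(nB)=o_n(B)+1$. Any other worm in $S_n$ has the form $A=(m{+}1)BC$, where $m\geq n$, $B\in S_{m+1}$, and $C$ is empty or begins with a letter $\leq m$. In this case the ordinals $o_n((mB)^jC)$, for $j\geq1$, increase strictly and have limit $o_n(A)$.
\end{prop}

The Turing progression based on $n$-consistency is defined along the standard notation system for $\varepsilon_0$:
\[
T^n_0:=T,\qquad T^n_{\alpha+1}:=T^n_\alpha+\dia n_{T^n_\alpha}\top,\qquad T^n_\beta:=\bigcup_{\alpha<\beta}T^n_\alpha\quad\text{for limits $\beta\leq\varepsilon_0$.}
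\]
Here the subscript on $\dia n$ indicates the theory whose $n$-consistency is asserted. Turing's original progression is $T_\alpha:=T^0_\alpha$.

\begin{prop}[Beklemishev]\label{prop:bek}
Let $T=\ea^+$ and $A\in S_n$. Then $T+A\equiv_nT^n_{o_n(A)}$.
\end{prop}

The axioms that $T^n_\alpha$ adds to $T$ are $\Pi_{n+1}$. Hence in this situation $T+A$ contains $T^n_{o_n(A)}$.

\section{Trees and traces}\label{sec:trees}

The logic \glp\ is not Kripke complete. In this section we shall use instead the frames of a subsystem introduced by Beklemishev, and we unravel them into labelled trees.

\subsection{Trees as frames}

\begin{defi}[J-frames]
A \emph{J-frame} is a finite set with transitive irreflexive relations $R_k$, for $k<\omega$, such that for all $k<j$:
\begin{enumerate}
\item[(J1)] if $xR_jy$, then $R_k(x)=R_k(y)$;
\item[(J2)] if $xR_ky$ and $yR_jz$, then $xR_kz$.
\end{enumerate}
Given a valuation, forcing is defined as usual, with $[k]$ interpreted by $R_k$.
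\end{defi}

The union of the $R_k$ has no cycles. Indeed, start a cycle at a step $xR_ky$ with $k$ minimal. Transitivity and (J2) then give $xR_kx$.

Beklemishev \cite{Bek10} proved that a subsystem of \glp\ is complete for these frames. We only need the following consequence.

\begin{prop}\label{prop:J}
Every \glp-consistent formula is forced at some node of some J-frame under some valuation.
\end{prop}

\begin{defi}[$n$-trees]
An \emph{$n$-tree} is a finite rooted tree whose edges carry natural numbers $\geq n$ as labels. The labels must be non-decreasing along every path from the root.

For a node $x$, let $x|k$ be the last node on the path from the root to $x$ that is reached using only labels $\leq k$. We put $xR_ky$ iff the path from the root to $y$ passes through $x|k$ and leaves it by an edge labelled $k$.
\end{defi}

Every $n$-tree is a J-frame. First, $R_k$ is irreflexive, because the path to $x$ either ends at $x|k$ or leaves it by a label $>k$. Next, if $xR_jy$ and $k<j$, then $x|k=y|k$, which gives (J1). Finally, if $xR_ky$ and $j\geq k$, then the path to $y|j$ still contains the $k$-edge leaving $x|k$. This gives transitivity and (J2).

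The next lemma is a form of the unravelling in \cite{Bek10}.

\begin{lemma}\label{lem:unravel}
Let $\chi$ be a \glp-consistent formula with modalities in $[n,N]$. Then $\chi$ is forced, under some valuation, at the root of an $n$-tree with labels $\leq N$.
\end{lemma}

\begin{proof}
Let $\chi$ be forced at the node $x_0$ of a J-frame. As nodes of the tree take all paths
\[
x_0\,R_{k_1}\,x_1\,R_{k_2}\cdots R_{k_l}\,x_l\qquad\text{with } n\leq k_1\leq\dots\leq k_l\leq N,
\]
ordered by extension and with the evident labels. There are finitely many, since there are no cycles. Let $f(s)$ be the last node of the path $s$, and pull the valuation back along $f$.

Fix $k\in[n,N]$. By (J1) we have $R_k(f(s))=R_k(f(s|k))$. If $sR_kt$, then $f(s|k)R_kf(t)$ by transitivity and (J2), so $f(s)R_kf(t)$. Conversely, suppose $f(s)R_ky$. Extending $s|k$ by a $k$-step to $y$ gives a node $t$ with $sR_kt$ and $f(t)=y$. Hence $f$ preserves the forcing of all formulas with modalities in $[n,N]$.
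\end{proof}

\subsection{The trace of a formula}

Trees do not validate $[k]\gamma\to[j]\gamma$, so we impose the instances we need on the valuation.

\begin{defi}[Trace]\label{def:trace}
Let $X$ be an $n$-tree and $\phi\in\Ln_n$.
\begin{enumerate}
\item A valuation on $X$ is \emph{monotone for $\phi$} if every node forces $[k]\gamma\to[j]\gamma$ whenever $[k]\gamma$ is a subformula of $\phi$ and $j>k$.
\item $X$ \emph{defeats} $\phi$ if for every node $x$ there is a valuation, monotone for $\phi$, under which $x$ does not force $\phi$.
\item $X$ \emph{carries} the worm $a_1\ldots a_l$ if it has nodes $x_0R_{a_1}x_1\cdots R_{a_l}x_l$.
\end{enumerate}
The \emph{trace} $\tr_n(\phi)$ is the set of worms in $S_n$ that are carried by some $n$-tree which defeats $\phi$.
\end{defi}

In the second clause the valuation may depend on the node. This reflects that a proof may use any finite number of instances of a schema.

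\begin{lemma}\label{lem:totree}
Let $\phi$ and $A$ have their modalities in $[n,N]$. Let $\phi_1,\dots,\phi_r$ be variants of $\phi$, and put $\psi:=\bigvee_i\neg\phi_i$. If $A\wedge\psi\wedge[n]\psi$ is \glp-consistent, then some $n$-tree with labels $\leq N$ defeats $\phi$ and carries $A$.
\end{lemma}

\begin{proof}
Let $\chi$ be the conjunction of $\psi$ with all formulas $[k]\gamma\to[j]\gamma$, where $[k]\gamma$ is a subformula of $\psi$ and $k<j\leq N$. The added conjuncts are theorems of \glp. Therefore
\[
A\wedge\chi\wedge\bigwedge_{n\leq k\leq N}[k]\chi
\]
is \glp-consistent. By Lemma \ref{lem:unravel} it is forced at the root of an $n$-tree with labels $\leq N$. This tree carries $A$.

Every node other than the root is an $R_k$-successor of the root for some $k\in[n,N]$. So all nodes force $\chi$. Thus the valuation is monotone for each $\phi_i$, and each node fails to force some $\phi_i$. Renaming the variables back, we see that the tree defeats $\phi$.
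\end{proof}

\begin{example}\label{ex:rfn}
Let $\phi$ be $[n]p\to p$. A chain with all labels $n$ defeats $\phi$: given a node $x$, make $p$ false exactly at $x$.

On the other hand, suppose $xR_jy$ with $j>n$, and take a monotone valuation. If $y\Vdash[n]p$, then $x\Vdash[n]p$ by (J1). So $x\Vdash[j]p$, and $y\Vdash p$. Hence no tree with a label $>n$ defeats $\phi$. The trace therefore consists of the worms $n\ldots n$, and it has order type $\omega$.
\end{example}

\section{Witness comparison without induction}\label{sec:comparison}

Solovay's construction \cite{Solovay} has to decide which of several sentences is refuted first. For $[k]$ this is usually done by comparing least witnesses of $\Sigma_{k+1}$ sentences. That takes more induction than $\ea+\dia k\top$ provides.

In this section we shall avoid least witnesses. We view $\dia k\theta$ as asserting that a function is total, iterate this function starting from $0$, and look at the place where the iteration stops.

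\begin{lemma}\label{lem:compare}
For all $k$ and $l$ there are $\Sigma_{k+1}$ formulas $\rho_1,\dots,\rho_l$, each with $l$ free variables, with the following property. If the G\"odel numbers of any sentences $\theta_1,\dots,\theta_l$ are substituted for the variables, then \ea\ proves:
\begin{enumerate}
\item $\neg(\rho_i\wedge\rho_j)$ for $i\neq j$;
\item $\rho_i\to[k]\neg\theta_i$;
\item $\dia k\top\wedge\bigvee_i[k]\neg\theta_i\to\bigvee_i\rho_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, let $\rho_i$ say that some $\neg\theta_j$ is provable, and that $i$ is the least index for which the least such proof is a proof of $\neg\theta_i$.

Let $k\geq1$. Write the usual truth definition for $\Sigma_k$ sentences as $\exists w\,\delta(\sigma,w)$, with $\delta\in\Pi_{k-1}$. Let $Q_i(a,b)$ be the $\Pi_{k-1}$ formula which says:
\begin{quote}
whenever $p\leq a$ is a $T$-proof of $\theta_i\to\sigma$, with $\sigma$ a $\Sigma_k$ sentence, we have $\delta(\sigma,(b)_p)$.
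\end{quote}
We reason in \ea. Clearly $Q_i(a,b)$ implies $Q_i(a',b)$ for $a'\leq a$. Moreover,
\begin{equation}\label{eq:total}
\dia k\theta_i\ \leftrightarrow\ \forall a\,\exists b\ Q_i(a,b).
\end{equation}
From right to left this is immediate from Lemma \ref{lem:basic}.3. For the converse, fix $a$. The proofs $p\leq a$ can be assembled into a proof, of size elementary in $a$, of $\exists b\,Q_i(\bar a,b)$ in $T+\theta_i$. This sentence is $\Sigma_k$, so it is true by Lemma \ref{lem:basic}.3.

Let $Q(a,c)$ be $c>a\wedge\bigwedge_iQ_i(a,(c)_i)$. Then $\exists c\,Q(a,c)$ holds iff $\exists b\,Q_i(a,b)$ holds for every $i$. An \emph{orbit} is a finite sequence $0=a_0,a_1,\dots,a_m$ in which each $a_{j+1}$ is the least $c$ with $Q(a_j,c)$. Being an orbit is a $\Pi_k$ property. Let $\rho_i$ say that there is an orbit whose last entry $a$ satisfies
\[
\forall b\,\neg Q_i(a,b)\ \wedge\ \bigwedge_{j<i}\exists b\,Q_j(a,b).
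\]
This formula is $\Sigma_{k+1}$, and Item 2 follows from \eqref{eq:total}.

For Item 1, note that two given orbits agree on their common domain. This is an induction on the position, and the induction formula is elementary. An orbit that witnesses $\rho_i$ has no proper extension. So witnesses for $\rho_i$ and $\rho_j$ coincide, and then $i=j$.

For Item 3, assume $\dia k\top$ and $[k]\neg\theta_i$. By Lemma \ref{lem:basic}.4 we have $\mathrm I\Sigma_{k-1}$. Hence we have induction for all formulas built from $\Sigma_{k-1}$ formulas by connectives and bounded quantifiers \cite[Section I.2]{HP}. For $k=1$ this is just the induction of \ea. Being an orbit is expressed by such a formula.

By \eqref{eq:total} there is $d>0$ such that $Q(a,c)$ fails for all $a\geq d$ and all $c$. Orbits are increasing, so those with all entries below $d$ have codes bounded elementarily in $d$. Take a longest one. If it can be extended by one entry, then this entry is at least $d$, and no further extension is possible.

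In either case we obtain an orbit that cannot be extended. Let $a$ be its last entry. By the least number principle for $\Pi_{k-1}$ formulas, no $c$ satisfies $Q(a,c)$. So $\forall b\,\neg Q_j(a,b)$ holds for some $j$, and $\rho_j$ holds for the least such $j$.
\end{proof}

\section{From trees to arithmetic}\label{sec:solovay}

We can now embed trees into any base theory. The construction follows Beklemishev's proof of the arithmetical completeness of \glp\ \cite{Bek11}, with fixed points in place of Solovay functions as in \cite{dJJM}. What matters for us is Item 1 below. It says that \emph{every} model in which one particular sentence is refutable is assigned a node.

\begin{lemma}\label{lem:solovay}
Let $T$ be a base theory, $X$ an $n$-tree, $e\in X$ and $\psi\in\Ln_n$. Fix a valuation on $X$ that is monotone for $\psi$. There are sentences $\lambda_x$, for $x\in X$, and a realization $\circ$ such that, with $\tau:=[n]\neg\lambda_e$, the theory $T$ proves:
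\begin{enumerate}
\item $\tau\leftrightarrow\bigvee_{x\in X}\lambda_x$;
\item $\lambda_x\to\dia k\lambda_y$, whenever $xR_ky$;
\item $\lambda_x\to\gamma^\circ$ if $x\Vdash\gamma$, and $\lambda_x\to\neg\gamma^\circ$ if $x\nVdash\gamma$, for each subformula $\gamma$ of $\psi$.
\end{enumerate}
Moreover, $\dia n\lambda_e$ is true.

If $e$ forces $[k]\gamma\to\gamma$ for every subformula $[k]\gamma$ of $\psi$, then Items 1--3 can also be achieved with $\tau:=\top$.
\end{lemma}

\begin{proof}
We treat the two choices of $\tau$ together. Let $N\geq n$ bound the labels of $X$ and the modalities of $\psi$. For $k\in[n,N]$ and $x\in X$, apply Lemma \ref{lem:compare} to the list of the sentences $\lambda_y$ with $y\in R_k(x)$. Call the resulting $\Sigma_{k+1}$ sentences $\rho^k_{xy}$.

These sentences govern a walk through $X$ with phases $n,\dots,N$. Put $z_{n-1}:=e$. Phase $k$ starts at $z_{k-1}$ and runs as follows.
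\begin{itemize}
\item As long as $\rho^k_{xy}$ holds for the current node $x$ and some $y\in R_k(x)$, the walk \emph{moves} to $y$.
\item Suppose no further move is possible at $x$. If $[k]\bot$ holds and $R_k(x)\neq\varnothing$, then the walk \emph{jumps} to a node of $R_k(x)$, fixed in advance, that has no $R_k$-successor.
\end{itemize}
Let $z_k$ be the node at which phase $k$ ends.

By Lemma \ref{lem:compare}.1, $T$ proves that the walk is uniquely determined. The statement $z_k=x$ is a Boolean combination of the sentences $\rho^j_{yy'}$ and $[j]\bot$ with $j\leq k$. The $\lambda_y$ enter into it, and into $\tau$, only through their G\"odel numbers. So the simultaneous fixed point lemma gives sentences with
\[
T\vdash\lambda_x\leftrightarrow\tau\wedge z_N=x .
\]
They are provably exclusive and satisfy Item 1. We put $p^\circ:=\bigvee_{x\Vdash p}\lambda_x$. Note that (J1) gives $R_k(z_k)=R_k(z_N)$.

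For Item 2, reason in $T+\lambda_x$ and let $xR_ky$. Then $y\in R_k(z_k)$. So there was no jump in phase $k$, although $z_k$ has an $R_k$-successor. Hence $\dia k\top$ holds. No move is possible at $z_k$, so Lemma \ref{lem:compare}.3 yields $\dia k\lambda_y$.

For Item 3 we first show that $T$ proves the following. If $\tau$, $\dia k\top$ and $z_k=v$ hold, then
\begin{gather}
[k]\Big(\lambda_v\vee\bigvee\{\lambda_y\mid y\in R_j(v)\text{ for some }j\geq k\}\Big),\label{eq:stay}\\
[k]\neg\lambda_v,\quad\text{except when $v=e$ and $\tau$ was chosen to be $\top$.}\label{eq:leave}
\end{gather}
Since $\dia k\top$ holds, there was no jump in the phases up to $k$.

Consider the sentence $\tau$, the sentences $\rho^k_{yy'}$ used for the moves of phase $k$, and the true ones among $\rho^j_{yy'}$, $\neg\rho^j_{yy'}$ and $\dia j\top$ for $j<k$. All of them are true $\Sigma_{k+1}$ sentences, so they are $[k]$-provable. Thus it is $[k]$-provable that $\tau$ holds and that the walk reaches $v$ in phase $k$. Any later steps follow relations $R_j$ with $j\geq k$, in non-decreasing order of $j$. By transitivity and (J2) we obtain \eqref{eq:stay}.

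If $v\neq e$, then $v$ was entered by a move in some phase $j\leq k$. So $[j]\neg\lambda_v$ holds by Lemma \ref{lem:compare}.2. If $v=e$ and $\tau$ is $[n]\neg\lambda_e$, we use $\tau$ itself. This proves \eqref{eq:leave}.

Item 3 now follows by induction on $\gamma$. Only the case of a formula $[k]\gamma$ needs attention. If $x\nVdash[k]\gamma$, we use Item 2 and the induction hypothesis.

Suppose $x\Vdash[k]\gamma$ and reason in $T+\lambda_x$. If $[k]\bot$ holds, there is nothing to prove. Otherwise let $v:=z_k$. Since $R_k(v)=R_k(x)$, we have $v\Vdash[k]\gamma$. By monotonicity, $v\Vdash[j]\gamma$ for all $j\geq k$. So every node $y$ in the inner disjunction of \eqref{eq:stay} forces $\gamma$. The disjunct $\lambda_v$ is removed by \eqref{eq:leave}, except in the exceptional case, where $e\Vdash\gamma$ by the extra hypothesis. The induction hypothesis now gives $[k]\gamma^\circ$.

Finally, let $\tau$ be $[n]\neg\lambda_e$ and suppose that it is true. Then some $\lambda_x$ is true. So is $\dia N\top$, and \eqref{eq:leave} gives $[N]\neg\lambda_x$. This contradicts the soundness of $T$. Hence $\dia n\lambda_e$ is true.
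\end{proof}

\section{The ordinal of a schema}\label{sec:ordinal}

In this section we shall prove the main theorem. The key is a dichotomy. For each worm $A$, a schematic theory either proves the consistency of $T+A$ or is conservative over $T+A$.

\subsection{A dichotomy}

\begin{theorem}\label{thm:dichotomy}
Let $T$ be a base theory, $\phi\in\Ln_n$ and $A\in S_n$. The following are equivalent.
\begin{enumerate}
\item $T(\phi)\vdash\dia nA$.
\item $T(\phi)$ proves a $\Pi_{n+1}$ sentence that $T+A$ does not prove.
\item $A\in\tr_n(\phi)$.
\end{enumerate}
If they hold, then the tree in Item 3 can be chosen with labels $\leq N$, for any $N\geq n$ that bounds the modalities of $\phi$ and $A$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The sentence $\dia nA$ is $\Pi_{n+1}$. If $T+A$ proved it, then $T$ would refute $A$ by L\"ob's theorem for $[n]$. But $A$ is true.

$(2)\Rightarrow(3)$. Let $\sigma$ be a $\Sigma_{n+1}$ sentence that is refuted by $T(\phi)$ and consistent with $T+A$. The refutation uses finitely many instances of $\phi$. So there are variants $\phi_1,\dots,\phi_r$ of $\phi$ and a realization $*$ such that
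\[
T\vdash\sigma\to\psi^*,\qquad\text{where }\psi:=\textstyle\bigvee_i\neg\phi_i .
\]
Since $T\vdash\sigma\to[n]\sigma$, we also have $T\vdash\sigma\to[n]\psi^*$. Thus $(A\wedge\psi\wedge[n]\psi)^*$ is consistent with $T$. By Lemma \ref{lem:basic}.1, the formula $A\wedge\psi\wedge[n]\psi$ is \glp-consistent. Lemma \ref{lem:totree} gives the required tree, with the stated bound on its labels.

$(3)\Rightarrow(1)$. Let $X$ defeat $\phi$ and carry $A$ along a path that starts at $e$. For each node $x$ take a variant $\phi_x$ of $\phi$, using disjoint sets of variables for different nodes. The valuations from Definition \ref{def:trace} then combine into a single valuation. It is monotone for
\[
\psi:=\textstyle\bigvee_{x\in X}\neg\phi_x,
\]
and under it every node forces $\psi$.

Apply Lemma \ref{lem:solovay}. Using Item 2 of that lemma along the path, we get $T\vdash\lambda_e\to A$. By Items 1 and 3, $T$ therefore proves the implications
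\[
[n]\neg A\ \to\ [n]\neg\lambda_e\ \to\ \textstyle\bigvee_x\lambda_x\ \to\ \psi^\circ .
\]
Each $\phi_x^\circ$ is an axiom of $T(\phi)$. So $T(\phi)\vdash\neg\psi^\circ$, and hence $T(\phi)\vdash\dia nA$.
\end{proof}

The next lemma shows that the trace of a consistent schema is bounded.

\begin{lemma}\label{lem:bound}
Let $\phi$ have its modalities in $[n,N]$, where $N\geq n$. Then $T(\phi)$ is inconsistent iff $\dia{N{+}1}\top\in\tr_n(\phi)$.
\end{lemma}

\begin{proof}
From left to right this follows from Theorem \ref{thm:dichotomy}. Conversely, let $X$ defeat $\phi$ and have nodes $x\,R_{N+1}\,e$. Form $\psi$ and its valuation as in the previous proof.

Let $[k]\gamma$ be a subformula of $\psi$ that is forced at $e$. Since $k\leq N$, it is forced at $x$ by (J1). By monotonicity $x\Vdash[N{+}1]\gamma$, and so $e\Vdash\gamma$. Hence we may apply Lemma \ref{lem:solovay} with $\tau=\top$. We obtain $T\vdash\psi^\circ$, whereas $T(\phi)\vdash\neg\psi^\circ$.
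\end{proof}

In particular, the consistency of $T(\Phi)$ does not depend on the base theory. When it holds, we call $\Phi$ a \emph{consistent set of schemata}.

\begin{defi}[The ordinal of a schema]
For a consistent schema $\phi\in\Ln_n$ we put
\[
\|\phi\|_n:=\min\{o_n(A)\mid A\in S_n\setminus\tr_n(\phi)\}.
\]
For a consistent set of schemata $\Phi\subseteq\Ln_n$, we let $\|\Phi\|_n$ be the supremum of $\|\phi\|_n$ over the finite conjunctions $\phi$ of members of $\Phi$.
\end{defi}

The minimum exists by Lemma \ref{lem:bound}. By Item 1 of Theorem \ref{thm:dichotomy}, the trace is closed under provable equivalence and closed downwards under $<_n$. Therefore
\begin{equation}\label{eq:initial}
\tr_n(\phi)=\{A\in S_n\mid o_n(A)<\|\phi\|_n\}.
\end{equation}

\subsection{Schematic theories and Turing progressions}

\begin{theorem}\label{thm:turing}
Let $T=\ea^+$, let $\Phi\subseteq\Ln_n$ be a consistent set of schemata, and let $\alpha:=\|\Phi\|_n$. Then $T(\Phi)$ contains $T^n_\alpha$, and
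\[
T(\Phi)\equiv_nT^n_\alpha .
\]
We have $\alpha\leq\varepsilon_0$, and $\alpha<\varepsilon_0$ if $\Phi$ is finite. In particular, every consistent schematic extension of $\ea^+$ has the same $\Pi_1$ theorems as a stage of Turing's progression.
\end{theorem}

\begin{proof}
First let $\Phi=\{\phi\}$. Given $\beta<\alpha$, pick $B\in S_n$ with $o_n(B)=\beta$. By \eqref{eq:initial} and Theorem \ref{thm:dichotomy}, $T(\phi)$ proves $\dia nB$. This worm has ordinal $\beta+1$, so $T(\phi)$ contains $T^n_{\beta+1}$ by Proposition \ref{prop:bek}. Hence $T(\phi)$ contains $T^n_\alpha$.

Now pick $A\in S_n$ with $o_n(A)=\alpha$. Then $A\notin\tr_n(\phi)$. By Theorem \ref{thm:dichotomy}, every $\Pi_{n+1}$ theorem of $T(\phi)$ is provable in $T+A$. By Proposition \ref{prop:bek} it is provable in $T^n_\alpha$.

For general $\Phi$, the theory $T(\Phi)$ is the directed union of the theories $T(\phi)$, where $\phi$ ranges over the finite conjunctions of members of $\Phi$. Likewise $T^n_\alpha$ is the union of the corresponding stages $T^n_{\|\phi\|_n}$.
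\end{proof}

Applied to Example \ref{ex:rfn}, the theorem gives Goryachev's result and its relativizations. Applied to worms, it shows that all ordinals up to $\varepsilon_0$ occur.

\begin{cor}
Order the consistent schematic extensions of $\ea^+$ by inclusion of their sets of $\Pi_1$ theorems. Modulo $\equiv_0$, this is a well-order of type $\varepsilon_0+1$.
\end{cor}

The ordinals $\|\phi\|_m$ for different $m$ are related as in the omega sequences of \cite{FJ}. Let $\phi\in\Ln_n$ be a consistent schema and $m\leq n$. Pick $A\in S_n$ with $o_n(A)=\|\phi\|_n$. Over $T=\ea^+$ we have $T(\phi)\equiv_nT+A$, so $\|\phi\|_m=o_m(A)$. Thus $\|\phi\|_0,\dots,\|\phi\|_n$ are the first coordinates of the omega sequence of $A$.

For other base theories Proposition \ref{prop:bek} may fail. The ordinal still controls consistency strength.

\begin{cor}\label{cor:anybase}
Let $T$ be any base theory, and let $\phi,\phi'$ be consistent schemata with $\|\phi\|_0<\|\phi'\|_0$. Then $T(\phi')$ proves the consistency of $T+\theta$ for every finite conjunction $\theta$ of instances of $\phi$.
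\end{cor}

\begin{proof}
Take $A$ with $o_0(A)=\|\phi\|_0$. Then $T(\phi')\vdash\dia0A$. Write $\theta$ as $(\bigwedge_i\phi_i)^*$ for variants $\phi_i$ of $\phi$, and put $\psi:=\bigvee_i\neg\phi_i$.

Since $A\notin\tr_0(\phi)$, Lemma \ref{lem:totree} gives $\glp\vdash\psi\wedge[0]\psi\to\neg A$. By necessitation and transitivity, $\glp\vdash[0]\psi\to[0]\neg A$. Hence $T\vdash\dia0A\to\dia0\theta$.
\end{proof}

\section{Computing the ordinal}\label{sec:compute}

The number of instances of $\phi$ that is needed to prove $\dia nA$ is not bounded in advance. However, Definition \ref{def:trace} does not mention this number. It is a monadic second-order property of a tree, and we shall now exploit this.

We use two facts about finite trees with labels from a fixed finite set.
\begin{enumerate}
\item[(M1)] It is decidable whether a monadic second-order sentence holds in some tree.
\item[(M2)] It is decidable whether a monadic second-order formula $\Theta(Y)$ is satisfied, in suitable trees, by sets $Y$ of arbitrarily large size.
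\end{enumerate}
Both follow from the effective translation of monadic formulas into tree automata \cite{Doner,TW}, after coding trees as binary trees. For (M2), turn the automaton for $\Theta$ into a context-free grammar that emits one letter for each node in $Y$. Then test whether its language is infinite.

\begin{theorem}\label{thm:compute}
There is an algorithm which, given $n$ and $\phi\in\Ln_n$, decides whether $\phi$ is a consistent schema. If so, it outputs a worm $A\in S_n$ with $o_n(A)=\|\phi\|_n$.
\end{theorem}

\begin{proof}
Consider the $n$-trees with labels $\leq N$. They form a monadically definable class, and the relations $R_k$ are definable in them. A valuation of the variables of $\phi$ is a tuple of sets of nodes. Forcing and monotonicity are definable in terms of this tuple. So ``the tree defeats $\phi$'' and ``the tree carries $A$'' are monadic second-order sentences.

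By (M1) and the last clause of Theorem \ref{thm:dichotomy}, we can decide whether $A\in\tr_n(\phi)$. By Lemma \ref{lem:bound} we can then decide whether $\phi$ is consistent. Assume that it is. In view of \eqref{eq:initial}, we can decide whether $o_n(A)<\|\phi\|_n$.

We claim that we can also decide whether $o_n(A)\leq\|\phi\|_n$. For $A=\top$ this is always so. For $A=nB$ it means that $B\in\tr_n(\phi)$. Otherwise write $A=(m{+}1)BC$ as in Proposition \ref{prop:fund}, and let $u$ be the word $mB$. Then the condition means that $u^jC\in\tr_n(\phi)$ for infinitely many $j$.

Choose $N$ to bound the modalities of $\phi$ and $A$. It also bounds those of all the worms $u^jC$. Write $x\prec y$ if there is a path from $x$ to $y$ along the relations $R_k$ whose sequence of indices is $u^j$ for some $j\geq1$. This relation is the transitive closure of a definable relation, so it is monadically definable. It is irreflexive, since J-frames have no cycles.

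Let $\Theta(Y)$ say the following:
\begin{itemize}
\item the tree is an $n$-tree that defeats $\phi$;
\item $Y$ is non-empty and linearly ordered by $\prec$;
\item the $\prec$-last element of $Y$ forces $C$.
\end{itemize}
If $\Theta(Y)$ holds and $Y$ has $j+1$ elements, then the tree carries $u^{j'}C$ for some $j'\geq j$. Conversely, a tree that defeats $\phi$ and carries $u^jC$ contains such a set $Y$ with $j+1$ elements. So (M2) decides the condition, and the claim is proved.

The algorithm now runs through $S_n$ until it finds a worm $A$ for which $o_n(A)\leq\|\phi\|_n$ holds and $o_n(A)<\|\phi\|_n$ fails.
\end{proof}

\begin{cor}
For $T=\ea^+$ it is decidable, given $\phi$ and $\phi'$, whether every $\Pi_1$ theorem of $T(\phi)$ is a theorem of $T(\phi')$.
\end{cor}

\begin{proof}
Decide the consistency of both schemata. If both are consistent, compute their ordinals and compare them.
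\end{proof}

\section{Antichains}\label{sec:antichains}

One might expect Theorem \ref{thm:turing} to hold for inference rules as well. One might also expect it to describe the $\Pi_{n+1}$ theorems of $T(\Phi)$ without the assumption $\Phi\subseteq\Ln_n$. In this section we shall refute both expectations with a single family of formulas.

Fix a base theory $T$ and a number $n$. We write $\Box$ for $[n]$ and $\Diamond$ for $\dia n$. Put
\[
H_k:=\Diamond^k\top\wedge\Box^{k+1}\bot,\qquad \chi_k(p):=H_k\to\Box(\Diamond\top\to\Diamond p).
\]
For $k\geq2$ we define
\[
V_k:=T+\{\Diamond\theta\mid T\vdash\chi_k(\theta)\}.
\]

\begin{lemma}\label{lem:rule}
The theory $V_k$ is contained in $T+\Diamond^k\top$, and hence it is sound. It is the least extension of $T$ that is closed under the rule: from $\chi_k(\theta)$ infer $\Diamond\theta$.
\end{lemma}

\begin{proof}
Suppose $T\vdash\chi_k(\theta)$. Since $H_k$ implies $\Diamond\Diamond\top$, the theory $T+H_k$ proves $\Diamond\Diamond\theta$, and hence $\Diamond\theta$. By L\"ob's axiom, $\Diamond^k\top$ implies $H_k\vee\Diamond H_k$. So $T+\Diamond^k\top$ proves $\Diamond\theta$ too.

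We have seen that $T+H_k$ contains $V_k$. So if $V_k\vdash\chi_k(\theta)$, then $T\vdash H_k\to\chi_k(\theta)$, which is equivalent to $T\vdash\chi_k(\theta)$. Thus $V_k$ is closed under the rule. It is clearly the least such theory.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $k,l\geq2$ be distinct. Then $V_k$ has a $\Pi_{n+1}$ axiom $\pi$ such that both of the following theories are consistent:
\begin{enumerate}
\item $\Th_n+T+\Diamond^{k-1}\top+\neg\pi$;
\item $\Th_n+V_l+\neg\Diamond\Diamond\top+\neg\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K:=\max(k,l)+1$. We form a tree with all labels $n$. It begins with a chain $e_K,\dots,e_{k+1}$, where $e:=e_K$ is the root. At $e_{k+1}$ it splits into two chains,
\[
c_k,\dots,c_0\qquad\text{and}\qquad d_{k-1},\dots,d_0 .
\]
A node with index $j$ forces $H_j$. Let $p$ hold at $c_0$ only. The only node with index $k$ is $c_k$, so all nodes force $\chi_k(p)$. The nodes $d_j$ force $\neg\Diamond p$.

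Apply Lemma \ref{lem:solovay} to the conjunction of $\chi_k(p)$ and $H_0,\dots,H_K$. Every valuation is monotone here, since $R_j$ is empty for $j>n$. By Items 1 and 3 of that lemma, $\tau$ implies $\chi_k(p^\circ)$ in $T$. On the other hand, $\neg\tau$ is $\Diamond\lambda_e$. This implies $\Diamond^{K+1}\top$, and so it implies $\neg H_k$. Thus $T\vdash\chi_k(p^\circ)$, and $\pi:=\Diamond p^\circ$ is an axiom of $V_k$.

Since $\Diamond\lambda_e$ is true, $\Diamond\lambda_x$ is true for every node $x$. Recall that the truth of $\Diamond\theta$ means that $\Th_n+T+\theta$ is consistent. Taking $x=d_{k-1}$ gives Item 1.

For Item 2, let $x$ be $e_l$ if $l>k$, and $d_l$ if $l<k$. Then $T\vdash\lambda_x\to H_l\wedge\Diamond\lambda_{d_1}$. Let $\theta$ be a finite conjunction of the axioms that $V_l$ adds to $T$. By the definition of $V_l$ we have $T\vdash H_l\to\Box(\Diamond\top\to\theta)$. Moreover, $\lambda_{d_1}$ implies $\Diamond\top$. Therefore
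\[
T\vdash\lambda_x\to\Diamond(\lambda_{d_1}\wedge\theta).
\]
It follows that $\Diamond(\lambda_{d_1}\wedge\theta)$ is true. Since $\lambda_{d_1}$ implies $\neg\Diamond\Diamond\top\wedge\neg\pi$ in $T$, Item 2 follows by compactness.
\end{proof}

\begin{theorem}\label{thm:antichain}
Let $T$ be a base theory.
\begin{enumerate}
\item Let $n=0$. The theories $V_2,V_3,\dots$ are sound, and each is the closure of $T$ under one modal rule. Their sets of $\Pi_1$ theorems are pairwise incomparable.
\item Let $n\geq1$, and put $\phi_k:=[0]\chi_k(p)\to\dia np$. The theories $T(\phi_2),T(\phi_3),\dots$ are sound. Their sets of $\Pi_{n+1}$ theorems are pairwise incomparable, even after $\Th_n$ is added to each. For $n=1$, their classes of provably total computable functions are pairwise incomparable.
\end{enumerate}
In both cases, for $k\geq3$ the set of $\Pi_{n+1}$ theorems of the $k$th theory is incomparable with that of $T+\dia n\dia n\top$.
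\end{theorem}

\begin{proof}
Item 1 is immediate from Lemmas \ref{lem:rule} and \ref{lem:independent}.

For Item 2, consider an instance of $\phi_k$. If its antecedent is true, then $T$ proves the antecedent, and the consequent is an axiom of $V_k$. If its antecedent is false, then $\Th_1$ refutes the antecedent. Hence
\[
V_k\ \subseteq\ T(\phi_k)\ \subseteq\ V_k+\Th_1 .
\]
Since $\Th_1\subseteq\Th_n$, the two lemmas give soundness and incomparability.

Now let $n=1$ and $l\neq k$. Write the sentence $\pi$ of Lemma \ref{lem:independent} as $\forall x\,\exists y\,\delta(x,y)$, with $\delta$ elementary. The function $f$ that maps $x$ to the least such $y$ is provably total in $T(\phi_k)$. Suppose it were provably total in $T(\phi_l)$, by way of a $\Sigma_1$ definition $G$ of its graph. The sentence $\forall x,y\,(G(x,y)\to\delta(x,y))$ is a true $\Pi_1$ sentence. So $V_l+\Th_1$ would prove $\pi$, which contradicts Lemma \ref{lem:independent}.2.

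Finally, let $k\geq3$. By Lemma \ref{lem:independent}.1, the $k$th theory has a $\Pi_{n+1}$ theorem that $T+\dia n\dia n\top$ does not prove. By Lemma \ref{lem:independent}.2, with the roles of $k$ and $l$ exchanged, it does not prove $\dia n\dia n\top$.
\end{proof}

For $T=\ea^+$ we have $T+\dia n\dia n\top\equiv_nT^n_2$. So for $k\geq3$, the theories in Theorem \ref{thm:antichain} do not have the $\Pi_{n+1}$ theorems of any stage $T^n_\alpha$. For worms, the last theorem of \cite{FJ} describes the consequences of every complexity by Turing progressions. For arbitrary schemata such a description always exists at the level $\Pi_1$, and in general at no higher level.

We have treated only finite modalities. It is natural to ask whether Theorem \ref{thm:turing} extends to the transfinite logics $\glp_\Lambda$ of \cite{FJ}, interpreted by iterated truth predicates as in \cite{BP}. Section \ref{sec:trees} would carry over, since a formula mentions only finitely many modalities. What has to be supplied is an analogue of Lemma \ref{lem:compare} for that interpretation.

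\end{document}
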